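\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\End}{End}

\title{Complete families of hyperelliptic Jacobians\\ in characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
Mathematics Subject Classification : 14H10, 14H40
\end{center}

\medskip
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from 2, and let $\cH_g$ be the coarse moduli space of smooth hyperelliptic curves of genus $g\geq 2$ over $k$. This space is affine. Its closure $\cH_g^{ct}$ in the moduli space $\cM_g^{ct}$ of curves of compact type parametrizes the stable hyperelliptic curves whose Jacobian is an abelian variety. Complete subvarieties of $\cH_g^{ct}$ satisfy the following bound.

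\bigskip\noindent
\textbf{Theorem.} (Faber--van der Geer, \cite[Lemma 2.6]{FV}) A complete subvariety of $\cH_g^{ct}$ has dimension at most $g-1$. If its dimension is $g-1$, it meets $\cH_g$.

\bigskip
In characteristic $p>2$ the bound is attained by the locus of $p$-rank 0 \cite{FV}, \cite{GP}. Such examples need not have counterparts in characteristic 0. Indeed Keel and Sadun \cite{KS} proved that for $g\geq3$ neither $\cA_g$ nor $\cM_g^{ct}$ has a complete subvariety over $\C$ of the dimension of its $p$-rank 0 locus. The maximal dimension for $\cA_g$ over $\C$ was later found in \cite{GMST}.

There are two standard sources of complete subvarieties of $\cH_g^{ct}$ in characteristic 0. The closure of $\cH_g$ in the Satake compactification of $\cA_g$ meets the boundary in codimension 2, so hyperplane sections give complete curves meeting $\cH_g$. Gluing complete families of genus 2 at Weierstrass points gives subvarieties of dimension $\lfloor g/2\rfloor$, but for $g\geq 3$ all their members are reducible. To our knowledge it has been open, in every genus $g\geq3$, whether there is a complete surface in $\cH_g^{ct}$ over $\C$ whose general member is smooth. We show that such surfaces exist for all $g\geq5$, and that every dimension occurs.

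\bigskip\noindent
\textbf{Theorem 1.} Let $d\geq1$ and $g\geq 3\cdot2^{d-1}-1$. Then $\cH_g^{ct}$ contains a complete irreducible subvariety of dimension $d$ which meets $\cH_g$.

\bigskip
For instance, over $\C$ the curves of genus 5
$$y^2=x\,\bigl(4(x^2+t)-3\bigr)\bigl((x^2+t)^4-(x^2+t)^3-s\bigr)$$
depend on two moduli, and all their stable limits are of compact type. For odd $g$ the generic Jacobian of our complex families is geometrically simple (Proposition 2.7), so these families do not come from products even up to isogeny.

The proof repeatedly takes a double cover with a moving branch point. This idea is due to Kodaira \cite{K}, and it underlies the known constructions of complete subvarieties of large dimension in $\cM_g$. The closest result is that of Choi \cite{Ch}, who obtains dimension $d$ in $\cM_g$ for $g\geq3\cdot2^{d-1}$ in odd characteristic. In those constructions one covers the curve itself and keeps the branch points apart, which cannot produce a subvariety of the affine space $\cH_g$. We cover the projective line under the curve instead, and we allow the branch points to collide. If the two ramification points are added to the Weierstrass points, the collisions create only separating nodes.

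In positive characteristic the construction gives complete families of a different kind from the $p$-rank 0 locus.

\bigskip\noindent
\textbf{Corollary 2.8.} If $k$ has characteristic $p\equiv1\pmod 8$, the subvariety in Theorem 1 can be chosen so that its general member is ordinary.

\bigskip
We do not determine the maximal dimension in characteristic 0. Our lower bound is logarithmic in $g$ while the upper bound is $g-1$, and we do not decide whether there are complete surfaces meeting $\cH_3$ or $\cH_4$.

\section{Proof of Theorem 1.}

Let $n=2g+2\geq4$ and let $\Mbar_{0,n}$ be the projective variety of stable $n$-pointed curves of genus 0. A node of such a curve divides the marked points into two parts. Let $U_n\subset\Mbar_{0,n}$ be the open set where, for every node, both parts have odd cardinality. The admissible double cover branched at the marked points is of compact type exactly over $U_n$, and for $g\geq2$ this identifies $\cH_g^{ct}$ with $U_n/S_n$ \cite[\S2]{FV}. Thus there is a finite surjective morphism
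$$q:U_n\to\cH_g^{ct},\qquad q^{-1}(\cH_g)=\cM_{0,n}.$$

By a \emph{valued field} we mean an algebraically closed field $L\supset k$ with a non-archimedean absolute value which is trivial on $k$. In particular $|2|=1$. A \emph{disc} is a set $\{x\in L: |x-c|\leq r\}$ with $c\in L$ and $r\geq0$. A disc never contains $\infty$.

\begin{defn}
Let $L$ be a valued field and let $A\subset\P^1(L)$ have even cardinality $n\geq4$. We call $A$ \emph{odd} if every disc contains either no point of $A$, or all points of $A$, or an odd number of them.
\end{defn}

An ordering of $A$ defines a point of $\cM_{0,n}(L)$, which has a reduction in $\Mbar_{0,n}$. We use the standard description of this reduction \cite{GHP}: the partitions of $A$ defined by its nodes are exactly the partitions
$$A=(A\cap D)\sqcup(A\setminus D)$$
in which $D$ is a disc and both parts have at least two elements. Hence $A$ is odd if and only if its reduction lies in $U_n$. In particular oddness is preserved by $\mathrm{PGL}_2(L)$. This is the familiar criterion for potentially good reduction of a hyperelliptic Jacobian in terms of clusters; see \cite{DDMM}.

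\begin{defn}
A \emph{configuration of genus $g\geq1$} is a set $A\subset\P^1(K)$ of $n=2g+2$ points, where $K$ is a finitely generated extension of $k$. It is \emph{complete} if its image under every $k$-embedding of $K$ into a valued field is odd. Its \emph{dimension} is the transcendence degree over $k$ of the field generated by the cross-ratios of its points.
\end{defn}

Fix an ordering of $A$ and let $Z(A)\subset\Mbar_{0,n}$ be the closure of the image of the resulting morphism $\mathrm{Spec}\,K\to\cM_{0,n}$. It is an irreducible projective variety which meets $\cM_{0,n}$, and its dimension is the dimension of $A$.

\begin{lem}
A configuration $A$ is complete if and only if $Z(A)\subset U_n$.
\end{lem}

\begin{proof}
Every reduction of $A$ lies in $Z(A)$, so the condition is sufficient. Suppose that $A$ is complete and let $z$ be a point of $Z(A)$ other than the generic point. The local ring of $Z(A)$ at $z$ is a noetherian local domain, and $K$ is finitely generated over its fraction field. It is therefore dominated by a discrete valuation ring with fraction field $K$. Extend the corresponding absolute value to an algebraic closure of $K$. The reduction of $A$ is then centered at $z$, so $z\in U_n$.
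\end{proof}

\subsection{Square roots of an odd set}

For a finite set $B\subset\P^1(L)$ with $0\notin B$, put
$$\sqrt B=\{x\in L: x^2\in B\}\cup\{0,\infty\}.$$
If $B$ has $n$ elements, then $\sqrt B$ has $2n$ elements when $\infty\in B$, and $2n+2$ elements otherwise.

\begin{prop}
Let $L$ be a valued field and let $B\subset\P^1(L)$ be an odd set with $0\notin B$. Assume that $\infty\in B$ or that $\{1,-1\}\subset B$. Then $\sqrt B$ is odd.
\end{prop}

\begin{proof}
Since $|2|=1$, a disc which contains both $x$ and $-x$ contains 0. Let $D=\{|x-c|\leq r\}$ be a disc.

If $0\in D$, then $D=-D$. The nonzero points of $\sqrt B\cap D$ come in pairs $\pm x$, and $0\in\sqrt B$. So $\sqrt B\cap D$ has odd cardinality.

If $0\notin D$, then $r<|c|$. Put
$$D'=\{z\in L: |z-c^2|\leq r|c|\}.$$
We claim that squaring is a bijection from $D$ to $D'$. For $x\in D$ we have $|x+c|=|c|$, so $x^2\in D'$. The map is injective because $D$ and $-D$ are disjoint. Suppose $x^2\in D'$. The larger of $|x-c|$ and $|x+c|$ is at least $|2c|=|c|$, so the smaller is at most $r$. Thus $x$ or $-x$ lies in $D$, which proves the claim. It follows that
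$$\#(\sqrt B\cap D)=\#(B\cap D').$$
As $r|c|<|c^2|$, the disc $D'$ does not contain 0, and so it does not contain both $1$ and $-1$. It does not contain $\infty$ either. Under either assumption $B\not\subset D'$. Since $B$ is odd, $\#(B\cap D')$ is zero or odd.
\end{proof}

\begin{cor}
If there is a complete configuration of genus $h\geq1$ and dimension $d\geq0$, then there are complete configurations of dimension $d+1$ in genus $2h+1$ and in genus $2h+2$.
\end{cor}

\begin{proof}
Let $A\subset\P^1(K)$ be the given configuration. By Lemma 2.3, completeness depends only on $Z(A)$. So we may assume that $0,1,\infty\in A$ and that $K$ is generated over $k$ by the finite points of $A$. Then $K$ has transcendence degree $d$. Let $t$ be an indeterminate and define two elements of $\mathrm{PGL}_2(K(t))$ by
$$\gamma_1(z)=z-t,\qquad \gamma_2(z)=\frac{z-t}{z+t}.$$
Put $B_e=\gamma_e(A)$ and $A_e=\sqrt{B_e}$ for $e=1,2$. The set $B_1$ contains $\infty$ but not 0. The set $B_2$ contains $\gamma_2(0)=-1$ and $\gamma_2(\infty)=1$, and it contains neither 0 nor $\infty$. So $A_e$ has $4h+2+2e$ elements. It is a configuration of genus $2h+e$ over a finite extension $K_e$ of $K(t)$.

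Consider any $k$-embedding of $K_e$ into a valued field. The image of $A$ is odd, hence so is the image of $B_e$. By Proposition 2.4 the image of $A_e$ is odd. Thus $A_e$ is complete.

Let $F\subset K_e$ be the field generated over $k$ by the cross-ratios of $A_e$. Since $0,\infty\in A_e$, the ratio of any two finite nonzero points of $A_e$ lies in $F$. Squaring, we see that the same holds for $B_e$. Therefore $F$ contains all cross-ratios of
$$B_e\cup\{0\}=\gamma_e(A\cup\{t\}).$$
These are the cross-ratios of $A\cup\{t\}$, and they generate $K(t)$. So $K(t)\subset F\subset K_e$, and $A_e$ has dimension $d+1$.
\end{proof}

\subsection{Proof of the theorem}

\noindent
\textbf{Theorem 1.} Let $d\geq1$ and $g\geq 3\cdot2^{d-1}-1$. Then $\cH_g^{ct}$ contains a complete irreducible subvariety of dimension $d$ which meets $\cH_g$.

\begin{proof}
It suffices to find a complete configuration $A$ of genus $g$ and dimension $d$. Indeed $Z(A)\subset U_{2g+2}$ by Lemma 2.3, and $q(Z(A))$ has the required properties because $q$ is finite. We argue by induction on $d$.

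Let $d=1$ and $g=2$. We identify $\cH_2^{ct}=\cM_2^{ct}$ with $\cA_2$ by the Torelli map. The Satake compactification of $\cA_2$ is a projective threefold whose boundary has dimension 1. Fix any point $P\in\cH_2$. Choose a hypersurface section through $P$ which meets the boundary in a finite set. Choose a second one through $P$ which avoids this set and contains no component of the first. Their intersection contains a complete irreducible curve $Y\subset\cH_2^{ct}$ through $P$. By Lemma 2.3, the generic point of a component of $q^{-1}(Y)$ dominating $Y$ is a complete configuration of dimension 1.

Now let $g\geq3$ and write $g=2h+e$ with $e\in\{1,2\}$ and $h\geq1$. If $d=1$, any $2h+2$ points of $\P^1(k)$ form a complete configuration of genus $h$ and dimension 0. If $d\geq2$, then
$$h=\left\lfloor\frac{g-1}{2}\right\rfloor\geq3\cdot2^{d-2}-1,$$
so by induction there is a complete configuration of genus $h$ and dimension $d-1$. In both cases Corollary 2.5 gives a complete configuration of genus $g$ and dimension $d$.
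\end{proof}

\begin{rem}
If the characteristic is not 2 or 3, the first step can be made explicit. Let $A$ consist of $\infty$, $3/4$ and the four roots of $z^4-z^3-s$, over a splitting field of this polynomial over $k(s)$. The finite critical points of $z^4-z^3$ are $0$ and $3/4$, with critical values $0$ and $s_0=-27/256$. In a valued field there are four cases.
\begin{itemize}
\item[1.] If $|s|>1$, the roots are to leading order the fourth roots of $s$. The five finite points of $A$ are at mutual distance $|s|^{1/4}$.
\item[2.] If $|s|<1$, three roots are to leading order the cube roots of $-s$. They are at mutual distance $|s|^{1/3}$, and all other distances are 1.
\item[3.] If $|s-s_0|<1$, two roots are to leading order $3/4\pm\sqrt{8(s-s_0)/9}$. These two roots and $3/4$ are at mutual distance $|s-s_0|^{1/2}$, and all other distances are 1.
\item[4.] Otherwise all distances between finite points of $A$ are 1.
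\end{itemize}
So a disc contains 0, 1, 3 or 5 points of $A$, and $A$ is complete. It has a singular reduction, so its dimension is 1. Applying $\gamma_1$ and taking square roots gives the surface in genus 5 displayed in the introduction. More generally, put
$$f_1(x)=(4x-3)(x^4-x^3-s),\qquad f_{j+1}(x)=x\,f_j(x^2+t_j).$$
The curves $y^2=f_d(x)$ have genus $3\cdot2^{d-1}-1$, and their closure in the moduli space of curves of compact type is complete of dimension $d$.
\end{rem}

Next we show that in odd genus the Jacobians do not decompose.

\begin{prop}
Let $k=\C$, let $g\geq3$ be odd, and let $J$ be the Jacobian of the geometric generic member of a family constructed in the proof of Theorem 1. Then $\End(J)\otimes\Q=\Q(i)$. In particular $J$ is simple.
\end{prop}

\begin{proof}
The last step of the construction uses $\gamma_1$, so the curves have the form
$$X_t:\ y^2=x\prod_{j=1}^{g}(x^2+t-a_j),$$
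where $t$ is independent of the $a_j$. The automorphism $(x,y)\mapsto(-x,iy)$ gives $\Q(i)\subset\End(J)\otimes\Q$. Specialization of endomorphisms is injective. So we may specialize the $a_j$ to distinct complex numbers and let only $t$ vary. It is enough to show that the commutant in $\End H^1(X_t,\C)$ of any finite index subgroup of the monodromy group has dimension at most 2.

The function $z=x^2+t$ makes $X_t$ a cyclic cover of $\P^1$ of degree 4. Let $V$ be the $i$-eigenspace in $H^1(X_t,\C)$. It has dimension $g$ and carries a nondegenerate invariant Hermitian form, and $H^1(X_t,\C)\cong V\oplus V^*$. The form is indefinite, because the differentials $x^m dx/y$ have eigenvalues $i$ and $-i$ alternately.

The space $V$ is the cohomology of a rank one local system on the $z$-line, with monodromy $-1$ at the $a_j$ and $\pm i$ at $t$ and $\infty$. Choose arcs from $t$ to the $a_j$ which meet only at $t$. We use the following facts from \cite[\S\S2, 9, 12]{DM}. The arcs define a basis $\delta_1,\dots,\delta_g$ of $V$, and no two of these vectors are orthogonal. The monodromy of $t$ around $a_j$ along the $j$-th arc is a unitary reflection $r_j$ which fixes $\delta_j^\perp$ and multiplies $\delta_j$ by $\pm i$. The $r_j$ generate the monodromy group $\Gamma\subset\mathrm{GL}(V)$.

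A subspace stable under $r_j$ either contains $\delta_j$ or is orthogonal to it. So a $\Gamma$-stable subspace contains all the $\delta_j$ or is orthogonal to all of them, and $V$ is irreducible. Let $G^0$ be the identity component of the Zariski closure of $\Gamma$. Then $V$ is semisimple under $G^0$, and $\Gamma$ permutes the isotypic components transitively. If $r_j$ permuted $m\geq2$ components cyclically, its eigenvalues on their sum would be stable under multiplication by the $m$-th roots of unity. This is impossible, as its eigenvalues are $1,\dots,1$ and one of $\pm i$. So $V$ is isotypic.

We can therefore write $V=V_1\otimes V_2$, where $G^0$ acts irreducibly on $V_1$ and trivially on $V_2$, and every element of $\Gamma$ is a tensor product of two operators. If both factors had dimension at least 2, a non-scalar semisimple tensor product would have at least two eigenvalues different from 1, counted with multiplicity. The $r_j$ have only one. If $\dim V_1=1$, then $G^0$ consists of scalars and is trivial because $\det\Gamma$ is finite. Then $\Gamma$ is finite and irreducible, so its invariant Hermitian form is definite, a contradiction. Hence $V$ is irreducible under $G^0$.

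Suppose that $V\cong V^*$ as $G^0$-modules. Then $\Gamma$ preserves a nondegenerate bilinear form up to scalars, so the eigenvalues of $r_1$ are stable under $\lambda\mapsto c/\lambda$ for some $c$. The eigenvalue 1 has multiplicity $g-1\geq2$, which forces $c=1$. But $i$ and $-i$ are not both eigenvalues. So $V\not\cong V^*$, and the commutant of $G^0$ on $V\oplus V^*$ has dimension 2.
\end{proof}

\begin{cor}
If $k$ has characteristic $p\equiv1\pmod 8$, the subvariety in Theorem 1 can be chosen so that its general member is ordinary.
\end{cor}

\begin{proof}
For a configuration $A$, let $X_A$ be the double cover of $\P^1$ branched at $A$ over an algebraically closed field. Ordinary elliptic curves exist, and so do ordinary hyperelliptic curves of every genus \cite{GP}. In the proof of Theorem 1 we choose the point $P$, or the initial constant configuration, to be ordinary. Since ordinarity is an open condition, it remains to show in the notation of Corollary 2.5 that $X_{A_e}$ is ordinary when $X_A$ is.

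For $e=1$, take an absolute value which is trivial on $K$ and has $|t|>1$. After division by $\sqrt{-t}$, the set $A_1$ consists of $0$, $\infty$ and the points
$$\pm\Bigl(1-\frac{a}{2t}+O(t^{-2})\Bigr),\qquad a\in A\setminus\{\infty\}.$$
Its reduction has three components. The middle one has marked points $0,\infty$ and nodes $\pm1$. Each of the others is $(\P^1,A)$, with the node in the place of $\infty$. So the stable reduction of $X_{A_1}$ is a chain formed by two copies of $X_A$ and the curve $y^2=x^3-x$.

For $e=2$, take an absolute value which is trivial on $K$ and has $|t|<1$. Then $A_2$ consists of $0$, $\infty$, $\pm\sqrt{-1}$ and the points
$$\pm\Bigl(1-\frac{t}{a}+O(t^{2})\Bigr),\qquad a\in A\setminus\{0\}.$$
In the same way, the stable reduction of $X_{A_2}$ is a chain formed by two copies of $X_A$ and the curve $y^2=x^5-x$.

Write $p=8m+1$. The Hasse invariant of $y^2=x^3-x$ is $\binom{4m}{2m}$. The Hasse--Witt matrix of $y^2=x^5-x$ is diagonal with entries $\pm\binom{4m}{m}$ and $\pm\binom{4m}{3m}$. These numbers are prime to $p$, so both curves are ordinary. Thus the Jacobian of $X_{A_e}$ specializes to an ordinary abelian variety, and it is ordinary.
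\end{proof}

Corollary 2.5 cannot produce a surface in genus 3 or 4, because $U_4=\cM_{0,4}$ contains no complete curve. Genus 3 is the first case in which the bound of Faber and van der Geer could fail to be attained in characteristic 0.

\begin{question}
Does $\cH_3^{ct}$ contain a complete surface over $\C$? Does the largest dimension of a complete subvariety of $\cH_g^{ct}$ over $\C$ which meets $\cH_g$ grow faster than $\log g$?
\end{question}

\begin{thebibliography}{DDMM}

\bibitem[Ch]{Ch} D. Choi, \emph{Complete subvarieties of $M_{g,n}$ and a lifting problem}, preprint, 2023.

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023), 1213--1322.

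\bibitem[FV]{FV} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. 573 (2004), 117--137.

\bibitem[GHP]{GHP} L. Gerritzen, F. Herrlich and M. van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. 50 (1988), 131--163.

\bibitem[GP]{GP} D. Glass and R. Pries, \emph{Hyperelliptic curves with prescribed $p$-torsion}, Manuscripta Math. 117 (2005), 299--317.

\bibitem[GMST]{GMST} S. Grushevsky, G. Mondello, R. Salvati Manni and J. Tsimerman, \emph{Compact subvarieties of the moduli space of complex abelian varieties}, preprint, 2024.

\bibitem[KS]{KS} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\C$}, J. Amer. Math. Soc. 16 (2003), 887--900.

\bibitem[K]{K} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), 207--215.

\end{thebibliography}

\end{document}
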